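# Single-Beam Interference Alignment with Dependent Channel Extensions: A Square-Root Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine up to an additive constant how many degrees of freedom (DoF) single-beam interference alignment (IA) can achieve on single-antenna interference channels of *diversity order* $L$. In such channels, every link is a generic combination of $L$ fixed matrices. The main difficulty is that the beams can silence links of their own choosing, which invalidates the usual count of equations and unknowns. We treat the surviving links as a *partially connected network* and count on that network. For $K$ users with $N_t$ transmit and $N_r$ receive dimensions, we prove $K\le\sqrt{LN_tN_r}+N_t+N_r$. With single antennas, the DoF is therefore at most $\min\{\sqrt L,K^{1/3}\}+2$. This gives a negative answer to the question of Sun and Luo, who asked whether order $\sqrt K$ is achievable. We also give a two stage algorithm that approaches $\lfloor\sqrt L\rfloor$ DoF on suitable $L$-tap channels.

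## I. Introduction

IA achieves $K/2$ DoF on the $K$-user interference channel [1], using exponentially many independent channel extensions and exponentially many beams per user. Much later work asks what remains when these resources are limited. For symmetric MIMO channels without extensions, counting equations and unknowns limits the gain over orthogonal access to a factor of two [2]–[4]. For independent extensions, [5] solves the three-user case and [6] bounds the speed at which $K/2$ can be approached.

However, practical extensions are dependent: subcarriers are generated by a few taps, and time slots share a coherence block. Sun and Luo [7] model this through the diversity order $L$. For one beam per user, they prove $K\le NL+N^2/4$, where $N=\min\{N_t,N_r\}$. For a single-antenna channel with $T$ extensions, this gives

$$\mathrm{DoF}\le\min\left\{\sqrt{5K/4},\;L+T/4\right\}.\tag{1}$$

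They also show that independent extensions give at most 2 DoF in this setting. They leave open whether order $\sqrt K$ can be achieved with a finite diversity order [7, Sec. 1.2]. To our knowledge, (1) has not been improved, and no single-beam scheme with an unbounded gain was known. Three obstacles stand in the way.

- **Hidden partial connectivity:** A pair of beams may annihilate every matrix that the channel can take. Such a link imposes no constraint, and the beams decide which links disappear.
- **Uneven use of dimensions:** Some users may be packed densely and others sparsely. A count over the whole network can then miss an overloaded part.
- **The factor of two:** A larger gain needs many more equations than unknowns, so most equations must hold for structural reasons.

We approach the first obstacle with a count that Ruan, Lau and Rao [8] used for partially connected cellular networks. They restrict transceivers to subspaces so that links vanish, and compare the remaining freedoms with the remaining constraints on every subnetwork. They test this condition by transferring "pressure" away from overloaded nodes, and they suppress inter-cell and intra-cell interference in separate stages. We apply such a count to the connectivity that the beams themselves induce; our balancing step and our scheme resemble their pressure transfer and their separate stages. The result is an upper bound that removes the term $T/4$ from (1) and replaces $L$ by $\sqrt L+2$, together with a scheme that matches it to within 3 DoF.

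Several tools come from elsewhere. Counting by algebraic independence follows [3], [7]. Describing a sparse low-rank matrix by its row and column bases follows the minrank bound of [9]. The balanced load in Lemma 3.3 is Fujishige's lexicographically optimal base [10]. The scheme combines the monomial signal spaces of [1], [11] with Lagrange/Vandermonde transceivers [12].

We write $[n]=\{1,\dots,n\}$. The Kronecker product is $\otimes$, and $\operatorname{trdeg}$ is the transcendence degree over $\mathbb C$. Decorrelators are row vectors, so no conjugation appears.

## II. System Model and Problem Formulation

### A. Interference Networks with Dependent Extensions

There are $K$ transmitter-receiver pairs. Transmitter $j$ sends one symbol along a precoder $\mathbf v_j\in\mathbb C^{N_t}$. Receiver $i$ applies a decorrelator $\mathbf u_i\in\mathbb C^{1\times N_r}$. The channel between them is $\mathbf H_{ij}$, and all channels are known to all nodes.

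**Assumption 2.1 (Channel Structure).** Each $\mathbf H_{ij}$ is block diagonal, with blocks

$$\mathbf H_{ij}^b=\sum_{l=1}^{L_b}\boldsymbol\Theta_{ij}^{b,l}\otimes\mathbf A_{b,l},\qquad b\in[B].\tag{2}$$

The *building blocks* $\mathbf A_{b,l}\in\mathbb C^{R_b\times T_b}$ are fixed and arbitrary. The matrices $\boldsymbol\Theta_{ij}^{b,l}\in\mathbb C^{M_r\times M_t}$ are random. Thus $N_t=M_t\sum_bT_b$ and $N_r=M_r\sum_bR_b$.

Let $\boldsymbol\theta_{ij}$ list the random coefficients of link $(i,j)$, and let $\boldsymbol\theta$ list those of all links. No nonzero polynomial vanishes at $\boldsymbol\theta$ with positive probability. This holds, for example, if $\boldsymbol\theta$ has a real or complex density. ∎

The model contains the following cases.

- **Diversity order $L$ [7]:** Take $B=M_t=M_r=1$ and $L$ linearly independent building blocks of size $N_r\times N_t$. A single-antenna channel with $T$ extensions has diagonal $T\times T$ building blocks, so $L\le T$.
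- **Multipath with $L$ taps:** Take $B=1$ and $\mathbf A_{1,l}=\mathbf S^{\lambda_l}$, where $\mathbf S$ is the cyclic shift on $T$ samples and the $\lambda_l$ are distinct delays. The DFT makes these matrices diagonal.
- **Block fading:** Take $L_b=1$ and $\mathbf A_{b,1}=\mathbf I_{T_b}$, where $T_b$ is the length of coherence block $b$.

### B. Transceiver Design under IA Constraints

**Problem 2.1 (Single-Beam IA).** Find $\{\mathbf u_i\}$ and $\{\mathbf v_j\}$ such that

$$\mathbf u_i\mathbf H_{ij}\mathbf v_j=0\quad(i\ne j),\qquad \mathbf u_i\mathbf H_{ii}\mathbf v_i\ne0\quad(i\in[K]).\tag{3}$$

We call the system *feasible* if (3) is solvable with positive probability. A solution over $T$ channel uses achieves $D=K/T$ DoF.

### C. Connectivity Induced by the Transceivers

Split $\mathbf u_i$ into rows $\mathbf u^b_{i\mu}$ of length $R_b$, with $\mu\in[M_r]$. Split $\mathbf v_j$ into columns $\mathbf v^b_{j\nu}$ of length $T_b$, with $\nu\in[M_t]$.

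**Definition 2.1 (Active Links).** Let

$$\mathbf g_{ij}=\left(\mathbf u^b_{i\mu}\mathbf A_{b,l}\mathbf v^b_{j\nu}\right)_{b,l,\mu,\nu},\qquad\text{so that}\qquad \mathbf u_i\mathbf H_{ij}\mathbf v_j=\boldsymbol\theta_{ij}^T\mathbf g_{ij}.\tag{4}$$

Link $(i,j)$ is *active* if $\mathbf g_{ij}\ne\mathbf 0$. For $I,J\subseteq[K]$, the set of active links in $I\times J$ is $E(I,J)$. ∎

**Remark 2.1 (Meaning of an Inactive Link).** An inactive link is silent whatever its coefficients are. This happens, for instance, when the two beams occupy different coherence blocks. By (3), every direct link is active.

## III. An Upper Bound on the Number of Users

### A. Why the Usual Count Fails

System (3) has $K(K-1)$ equations and, after scaling, $K(N_t+N_r-2)$ unknowns. This suggests $K<N_t+N_r$. However, inactive links satisfy their equations automatically, and Section IV exceeds this value by an arbitrarily large factor. A valid bound has one further term.

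**Theorem 3.1 (Number of Users).** Under Assumption 2.1, every feasible system satisfies

$$K\le N_t+N_r+\sum_{b:\,L_b\ge2}\sqrt{L_bT_bR_b}.\tag{5}$$

In particular, for diversity order $L$ and arbitrary building blocks,

$$K\le\sqrt{LN_tN_r}+N_t+N_r.\tag{6}$$

The proof is in Appendix D. It combines the three steps below.

### B. Counting the Constraints

Treat the entries of $\boldsymbol\theta$ as indeterminates, and let $\Omega$ be the algebraic closure of $\mathbb C(\boldsymbol\theta)$. Let $t_1,\dots,t_K$ be further indeterminates, and put $\mathbb K=\Omega(t_1,\dots,t_K)$. For a solution of (3) over $\mathbb K$, define the *number of freedoms* of the subnetwork $I\times J$ by

$$\varphi(I,J)=\operatorname{trdeg}\ \mathbb C\left(\text{entries of }\mathbf g_{ij}:\ i\in I,\ j\in J\right).$$

**Lemma 3.1 (Each Active Link Needs a Freedom).** A feasible system has a solution over $\mathbb K$ such that $|E(I,J)|\le\varphi(I,J)$ for all $I,J\subseteq[K]$.

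The proof is in Appendix A. We fix this solution for the rest of the section, and take all spans and ranks over $\mathbb K$.

### C. Counting the Freedoms

For each block $b$, consider four indexed families of vectors:

$$\mathcal U_b=\{\mathbf u^b_{i\mu}\},\qquad \mathcal U'_b=\{\mathbf u^b_{i\mu}\mathbf A_{b,l}\},\qquad \mathcal V_b=\{\mathbf v^b_{j\nu}\},\qquad \mathcal V'_b=\{\mathbf A_{b,l}\mathbf v^b_{j\nu}\}.$$

Their ranks are at most $R_b$, $T_b$, $T_b$ and $R_b$, respectively. Each member is *owned* by the user in its subscript. When $L_b=1$, only $\mathcal U'_b$ and $\mathcal V'_b$ are used.

**Lemma 3.2 (Freedoms of a Partially Connected Subnetwork).** Fix $I$ and $J$. In each of $\mathcal U_b$ and $\mathcal U'_b$, choose a basis among the members owned by $I$ for the span of those members. Let $p_i^b$ and $p_i'^b$ count the chosen members owned by $i$. Do the same in $\mathcal V_b$ and $\mathcal V'_b$ for $J$, with counts $q_j^b$ and $q_j'^b$. Then

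$$\varphi(I,J)\le\sum_{(i,j)\in E(I,J)}c_{ij},\qquad c_{ij}=\sum_b\left(M_tp_i'^b+M_rq_j'^b\right)+\sum_{b:\,L_b\ge2}L_b\,p_i^bq_j^b.\tag{7}$$

The proof is in Appendix B.

**Remark 3.1 (Silencing Links Costs Freedoms).** The sum in (7) runs over active links only. Silencing a link therefore removes a term from both counts. The comparison depends on the sizes of the $c_{ij}$, and not on how sparse the induced network is.

### D. Balancing the Pressure

To make the $c_{ij}$ small, we spread the bases over the users by choosing them at random.

**Lemma 3.3 (Balanced Bases).** Consider finitely many finite families of vectors, each vector owned by a user in $[K]$. Let family $k$ have rank $r_k$ and weight $w_k>0$. Given a random basis of each family, define the *pressure* on user $i$ as

$$\sigma_i=\sum_kw_k\,\mathbb E\left[\text{number of members of basis }k\text{ owned by }i\right].$$

Then $\sum_i\sigma_i=\sum_kw_kr_k$. Moreover, the distributions of the bases can be chosen with the following property. For every level set $I=\{i:\sigma_i\le\tau\}$ and every $k$, the members of basis $k$ owned by $I$ span, with probability one, all members of family $k$ owned by $I$.

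The proof is in Appendix C.

**Remark 3.2 (Roles of the Three Steps).** Lemma 3.3 lets one set of random bases serve all level sets at once. Lemmas 3.1 and 3.2 then show that the transmit and receive pressures on every user add up to at least one. The total pressure is at most the right side of (5).

## IV. IA for Multipath Channels

We now show that the square-root term is necessary. Take single antennas and $L\ge2$ taps. Put $n=L-1$, fix an integer $r\ge1$, and let

$$T=(r+1)^n,\qquad \lambda_0=0,\qquad \lambda_k=(r+1)^{k-1}\quad(k\in[n]).\tag{8}$$

The channel is $\mathbf H_{ij}=\sum_{k=0}^n\theta_{ij}^k\mathbf S^{\lambda_k}$.

### A. Signals as Polynomials

Write a sample index as $\sum_ke_k(r+1)^{k-1}$, with digits $0\le e_k\le r$. Identify this sample with the monomial $x_1^{e_1}\cdots x_n^{e_n}$. Then $\mathbb C^T$ is the space of polynomials of degree at most $r$ in each variable.

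Let $\mathbb V$ be the subspace of degree at most $r-1$ in each variable. It has dimension $r^n$. On $\mathbb V$, a delay of $\lambda_k$ raises digit $k$ without a carry, so it acts as multiplication by $x_k$. Hence

$$\mathbf H_{ij}f=h_{ij}f\quad(f\in\mathbb V),\qquad h_{ij}(\mathbf x)=\theta_{ij}^0+\sum_{k=1}^n\theta_{ij}^kx_k.\tag{9}$$

### B. Two Stage Design

Let $s(L)$ be the largest integer $s$ with $s(s-1)\le L-1$. Note that $s(L)\ge\lfloor\sqrt L\rfloor$. Write $s=s(L)$ and $m=s(s-1)$.

Divide $K=sr^n$ users into *cells* of $s$ users, indexed by the grid points $\boldsymbol\gamma\in\{0,\dots,r-1\}^n$.

**Algorithm 1 (Single-Beam IA by Common Zeros).**

- **Step 1, intra-cell suppression:** For each cell $\boldsymbol\gamma$, find $\mathbf a_{\boldsymbol\gamma}\in\mathbb C^n$ with $h_{ij}(\mathbf a_{\boldsymbol\gamma})=0$ for all $i\ne j$ in the cell. To do so, copy the last $n-m$ coordinates from $\boldsymbol\gamma$ and solve the $m$ linear equations for the first $m$ coordinates. Every receiver of the cell uses the decorrelator $f\mapsto f(\mathbf a_{\boldsymbol\gamma})$.
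- **Step 2, inter-cell suppression:** Find $f_{\boldsymbol\gamma}\in\mathbb V$ that equals 1 at $\mathbf a_{\boldsymbol\gamma}$ and 0 at every other $\mathbf a_{\boldsymbol\gamma'}$. Every transmitter of the cell uses the precoder $f_{\boldsymbol\gamma}$.

**Theorem 4.1 (Validity of Algorithm 1).** With probability one, both steps are well defined and their output satisfies (3). The achieved DoF is

$$D=s(L)\left(\frac r{r+1}\right)^{L-1}.\tag{10}$$

The proof is in Appendix E.

**Remark 4.1 (Source of the Gain).** Step 2 makes all inter-cell links inactive, at a cost of about one signal dimension per cell. Step 1 spends the $L-1$ coordinates of one point on the $s(s-1)$ cross links inside a cell. This is why $s$ is about $\sqrt L$.

## V. Performance Analysis

### A. Analytical Results

Let $D^*(L)$ be the supremum of $K/T$ over all feasible single-antenna systems of diversity order $L$. Here $K$, $T$ and the building blocks are arbitrary.

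**Theorem 5.1 (Square-Root Law).** For every $L\ge2$,

$$\lfloor\sqrt L\rfloor\le s(L)\le D^*(L)\le\sqrt L+2.\tag{11}$$

Moreover, every feasible single-antenna system satisfies $D\le K^{1/3}+2$, whatever its diversity order.

The proof is in Appendix F.

**Remark 5.1 (The Question of Sun and Luo).** Order $\sqrt K$ is not achievable with a single beam. For fixed $L$, the DoF stays bounded as $K$ and $T$ grow. If $L$ may grow with $K$, the DoF is still $O(K^{1/3})$.

**Remark 5.2 (Consistency with Independent Extensions).** Under block fading, the sum in (5) is empty. Hence $D\le M_t+M_r$ for all coherence lengths. This extends the bound of [7] for independent extensions, which is the case $T_b=1$. For complex coefficients with a density, it is tight to within one DoF, because each channel use alone supports $M_t+M_r-1$ users [3].

**Remark 5.3 (Other Channel Models).**

- *MIMO multipath:* With $L$ taps, (5) gives $D\le\sqrt L+M_t+M_r$ for all delays. The contributions of taps and antennas add, and do not multiply.
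- *Asymmetric complex signaling [13]:* A constant gain $h$ over $T$ uses, viewed as a real matrix, becomes $\operatorname{diag}(h\mathbf I_T,\bar h\mathbf I_T)$ in a fixed complex basis. This is block fading with $B=2$. So $K\le4T$, and one real beam per user yields at most 2 DoF.
- *Several beams:* An invertible direct matrix has a nonzero entry. Keeping that one precoder and decorrelator for each active user gives a solution of (3). With at most $d$ beams per user, the single-antenna DoF is therefore at most $d(\sqrt L+2)$.

### B. Numerical Values and Limitations

The table evaluates (11). In contrast, (1) tends to infinity as $K$ and $T$ grow.

| $L$ | 3 | 7 | 13 | 91 |
|---|---|---|---|---|
| Lower bound $s(L)$ | 2 | 3 | 4 | 10 |
| Upper bound $\sqrt L+2$ | 3.73 | 4.65 | 5.61 | 11.54 |

For a small example, take delays $0,1,4$ and $T=16$. Algorithm 1 then serves 18 users. With $L=7$ and $r=15$, it achieves $D>2.03$ and passes the factor of two. At these parameters, (1) only gives $D\le6536$.

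The scheme uses the specific delays (8) and long blocks. For instance, $r=L-1$ gives $D\ge s(L)/e$ with $T=L^{L-1}$. The exact additive constant in (11) is not determined here. When $L$ may grow with $K$, the best DoF lies between order $\sqrt{\log K/\log\log K}$ and order $K^{1/3}$, and we do not close that gap.

## Appendices

### A. Proof of Lemma 3.1

By scaling $\mathbf u_i$, we may replace the inequalities in (3) by $\mathbf u_i\mathbf H_{ii}\mathbf v_i=1$. This is a polynomial system with coefficients in $\mathbb C[\boldsymbol\theta]$.

Suppose it has no solution over $\Omega$. By the Nullstellensatz, 1 lies in the ideal that it generates over $\mathbb C(\boldsymbol\theta)$. Clearing denominators gives a nonzero polynomial in $\boldsymbol\theta$ that vanishes whenever the system has a complex solution. By Assumption 2.1, this contradicts feasibility.

So take a solution over $\Omega$, and replace each $\mathbf v_j$ by $t_j\mathbf v_j$. The result satisfies (3) over $\mathbb K$. Each $\mathbf g_{ij}$ is $t_j$ times a vector over $\Omega$.

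Fix $I$ and $J$, and let $E'$ be the set of active cross links in $I\times J$. For each $(i,j)\in E'$, select a nonzero entry of $\mathbf g_{ij}$ and divide $\mathbf g_{ij}$ by it. Let $F_0$ be the field generated over $\mathbb C$ by all the resulting ratios. The factors $t_j$ cancel, so $F_0\subseteq\Omega$.

The equation $\boldsymbol\theta_{ij}^T\mathbf g_{ij}=0$ expresses one entry of $\boldsymbol\theta_{ij}$ through its other entries and $F_0$. Let $Q$ be the length of $\boldsymbol\theta$. Then $\mathbb C(\boldsymbol\theta)$ lies in a field generated by $F_0$ and $Q-|E'|$ further elements. Since $\operatorname{trdeg}\mathbb C(\boldsymbol\theta)=Q$, we get $\operatorname{trdeg}F_0\ge|E'|$.

For each $i\in I\cap J$, select a nonzero entry of $\mathbf g_{ii}$. It is $t_i$ times a nonzero element of $\Omega$. These entries are algebraically independent over $\Omega$, and hence over $F_0$. Therefore

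$$\varphi(I,J)\ge|E'|+|I\cap J|=|E(I,J)|.\qquad∎$$

### B. Proof of Lemma 3.2

Fix a block $b$ and drop its index. Let $\mathbf U$ have the rows $\mathbf u_{i\mu}$ with $i\in I$. Let $\mathbf V$ have the columns $\mathbf v_{j\nu}$ with $j\in J$. This block contributes the entries of the matrices $\mathbf U\mathbf A_l\mathbf V$ to the vectors $\mathbf g_{ij}$.

Let the rows of $\mathbf X$ be the chosen members of $\mathcal U'$. Let the columns of $\mathbf Y$ be the chosen members of $\mathcal V'$.

**Case $L_b\ge2$.** Let $\mathbf U_0$ and $\mathbf V_0$ consist of the chosen members of $\mathcal U$ and $\mathcal V$. Let $F$ be the field generated over $\mathbb C$ by the entries of

$$\mathbf X\mathbf V,\qquad\mathbf U\mathbf Y,\qquad\mathbf U_0\mathbf A_l\mathbf V_0\quad(l\in[L_b]).\tag{12}$$

Consider the two linear systems

$$\mathbf C(\mathbf U_0\mathbf Y)=\mathbf U\mathbf Y,\qquad(\mathbf X\mathbf V_0)\mathbf W=\mathbf X\mathbf V\tag{13}$$

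in the unknowns $\mathbf C$ and $\mathbf W$. They are solvable over $\mathbb K$, because $\mathbf U_0$ spans the rows of $\mathbf U$ and $\mathbf V_0$ spans the columns of $\mathbf V$. Their coefficients lie in $F$, because $\mathbf U_0\mathbf Y$ and $\mathbf X\mathbf V_0$ are submatrices of $\mathbf U\mathbf Y$ and $\mathbf X\mathbf V$. So they have solutions $\mathbf C,\mathbf W$ over $F$.

The columns of $\mathbf Y$ span those of every $\mathbf A_l\mathbf V$. The first system therefore gives $(\mathbf C\mathbf U_0-\mathbf U)\mathbf A_l\mathbf V=\mathbf 0$.

The rows of $\mathbf X$ span those of every $\mathbf U\mathbf A_l$. The second system therefore gives $\mathbf U_0\mathbf A_l(\mathbf V_0\mathbf W-\mathbf V)=\mathbf 0$. Together,

$$\mathbf U\mathbf A_l\mathbf V=\mathbf C(\mathbf U_0\mathbf A_l\mathbf V_0)\mathbf W.\tag{14}$$

Thus the whole contribution of this block lies in $F$.

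Each entry in (12) is an entry of some $\mathbf g_{ij}$, and it is zero unless $(i,j)$ is active. Link $(i,j)$ accounts for $M_tp'_i$ entries of $\mathbf X\mathbf V$, for $M_rq'_j$ entries of $\mathbf U\mathbf Y$, and for $L_bp_iq_j$ entries of the remaining matrices.

**Case $L_b=1$.** Let $\mathbf U_0$ be the rows of $\mathbf U$ that give $\mathbf X=\mathbf U_0\mathbf A_1$. Let $\mathbf V_0$ be the columns of $\mathbf V$ that give $\mathbf Y=\mathbf A_1\mathbf V_0$.

The systems (13) are again solvable, since $\mathbf X$ spans the rows of $\mathbf U\mathbf A_1$ and $\mathbf Y$ spans the columns of $\mathbf A_1\mathbf V$. So (14) follows as before. Now $\mathbf U_0\mathbf A_1\mathbf V_0=\mathbf U_0\mathbf Y$ is a submatrix of $\mathbf U\mathbf Y$, so the third group in (12) is not needed.

Summing over the blocks, the field that defines $\varphi(I,J)$ has at most $\sum_{(i,j)\in E(I,J)}c_{ij}$ nonzero generators. This proves (7). ∎

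### C. Proof of Lemma 3.3

The formula for $\sum_i\sigma_i$ holds because every basis of family $k$ has $r_k$ members.

Each family has finitely many bases, so the possible distributions form a compact set. Choose distributions that minimize $\sum_i\sigma_i^2$.

Suppose a basis $\mathcal B$ of family $k$ has positive probability and violates the stated property for a level set $I$. Then some member $\mathbf w$, owned by a user $i\in I$, is not spanned by the members of $\mathcal B$ owned by $I$. Its expansion in $\mathcal B$ therefore uses a member $\mathbf w'$ owned by a user $i'\notin I$. In particular, $\sigma_{i'}>\sigma_i$.

Replacing $\mathbf w'$ by $\mathbf w$ gives another basis. Move probability $\eta$ from $\mathcal B$ to this basis. This transfers pressure $w_k\eta$ from $i'$ to $i$, and changes the objective by

$$2w_k\eta(\sigma_i-\sigma_{i'})+2w_k^2\eta^2.$$

The change is negative for small $\eta>0$, a contradiction. ∎

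### D. Proof of Theorem 3.1

For each block with $L_b\ge2$, put

$$\alpha_b=\tfrac12\sqrt{L_bT_b/R_b},\qquad\beta_b=\tfrac12\sqrt{L_bR_b/T_b},\qquad\text{so that}\qquad4\alpha_b\beta_b=L_b.$$

Apply Lemma 3.3 to the receive families, with weight $M_t$ on each $\mathcal U'_b$ and weight $\alpha_b$ on each $\mathcal U_b$. Apply it again to the transmit families, with weight $M_r$ on each $\mathcal V'_b$ and weight $\beta_b$ on each $\mathcal V_b$. Draw the receive bases independently of the transmit bases.

Let bars denote expected counts. The two pressures are

$$\sigma_i=\sum_bM_t\bar p_i'^b+\sum_{b:\,L_b\ge2}\alpha_b\bar p_i^b,\qquad\rho_j=\sum_bM_r\bar q_j'^b+\sum_{b:\,L_b\ge2}\beta_b\bar q_j^b.$$

The rank bounds in Section III-C give

$$\sum_{k=1}^K(\sigma_k+\rho_k)\le N_t+N_r+\sum_{b:\,L_b\ge2}(\alpha_bR_b+\beta_bT_b).\tag{15}$$

The right side of (15) equals the right side of (5). It therefore suffices to show that $\sigma_k+\rho_k\ge1$ for every user $k$.

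Suppose that $\sigma_k+\rho_k<1$ for some $k$. Put

$$I=\{i:\sigma_i\le\sigma_k\},\qquad J=\{j:\rho_j\le\rho_k\}.$$

By Lemma 3.3, the basis members owned by $I$ and $J$ meet the hypothesis of Lemma 3.2 with probability one. Combining Lemmas 3.1 and 3.2 and taking expectations gives

$$|E(I,J)|\le\sum_{(i,j)\in E(I,J)}\mathbb E[c_{ij}].\tag{16}$$

Fix $(i,j)\in I\times J$. For each block with $L_b\ge2$, let $z_b=\alpha_b\bar p_i^b+\beta_b\bar q_j^b$. Then $0\le z_b\le\sigma_i+\rho_j<1$. Independence and the AM-GM inequality give

$$\mathbb E[L_bp_i^bq_j^b]=4\alpha_b\beta_b\,\bar p_i^b\bar q_j^b\le z_b^2\le z_b.$$

Hence $\mathbb E[c_{ij}]\le\sigma_i+\rho_j<1$ throughout $I\times J$.

The set $E(I,J)$ is nonempty, because it contains the direct link $(k,k)$. This contradicts (16) and proves (5). Taking $B=M_t=M_r=1$ gives (6). ∎

### E. Proof of Theorem 4.1

Step 1 is well defined when the $m\times m$ linear system of each cell is nonsingular. Step 2 is well defined when the evaluation map

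$$\mathbb V\to\mathbb C^{r^n},\qquad f\mapsto(f(\mathbf a_{\boldsymbol\gamma}))_{\boldsymbol\gamma}$$

is invertible. The relevant determinants are rational functions of the cross link coefficients. By Assumption 2.1, it suffices to find one choice of coefficients at which they are all defined and nonzero.

In cell $\boldsymbol\gamma$, choose the $m$ cross link polynomials to be $x_k-\gamma_k$ for $k\in[m]$. Different cells involve different links, so these choices are compatible. Each system in Step 1 then has the identity as its matrix, and $\mathbf a_{\boldsymbol\gamma}=\boldsymbol\gamma$. The evaluation matrix is a Kronecker product of $n$ Vandermonde matrices with nodes $0,\dots,r-1$, so it is nonsingular. Both steps are therefore well defined with probability one.

Let receiver $i$ belong to cell $\boldsymbol\gamma$ and transmitter $j$ to cell $\boldsymbol\gamma'$. By (9),

$$\mathbf u_i\mathbf H_{ij}\mathbf v_j=h_{ij}(\mathbf a_{\boldsymbol\gamma})\,f_{\boldsymbol\gamma'}(\mathbf a_{\boldsymbol\gamma}).$$

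If $\boldsymbol\gamma\ne\boldsymbol\gamma'$, the second factor vanishes. If $\boldsymbol\gamma=\boldsymbol\gamma'$ and $i\ne j$, the first factor vanishes.

If $i=j$, the product equals $h_{ii}(\mathbf a_{\boldsymbol\gamma})$. This is $\theta_{ii}^0$ plus a rational function that does not involve $\theta_{ii}^0$, so it is nonzero with probability one. Thus (3) holds, and $K/T$ equals (10). ∎

### F. Proof of Theorem 5.1

With single antennas, $N_t=N_r=T$. So (6) gives $D\le\sqrt L+2$.

The channel of Section IV has $L$ linearly independent building blocks, which the DFT makes diagonal. Letting $r\to\infty$ in (10) gives $D^*(L)\ge s(L)$.

Finally, diagonal building blocks satisfy $L\le T=K/D$. If $D>2$, then $(D-2)^2\le L\le K/D$. Hence $(D-2)^3\le K$. ∎
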